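\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}

\title{Global solutions and blow-up in the Cauchy problem of the Burgers hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Burgers hierarchy of arbitrary order $N$ with time dependent coefficients. Its known Green's function solution is a quotient whose denominator can vanish when $N\ge2$. Given the masses of the positive and negative parts of the initial condition, we determine exactly when all solutions are global, and exactly when at least one is. No growth condition is imposed on solutions. For $N=2$ and every odd $N\ge3$ we reduce the first criterion to at most three explicit inequalities and obtain the sharp $L^1$ threshold. For $N=2$, the Sharma--Tasso--Olver equation, the negative part may have infinite mass. As $N\to\infty$ the criterion converges to one governed by the Wilbraham--Gibbs constant.
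\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{The Burgers hierarchy and its Cauchy problem}

The transformation of Cole \cite{Cole} and Hopf \cite{Hopf} turns the Burgers equation into the heat equation. Since the heat kernel is positive, every bounded smooth initial condition gives a global solution. The higher flows found by Olver \cite{Olver} are linearised by the same transformation \cite{KS09}. Kudryashov and Sinelshchikov \cite{KS14} used this to write their solutions through a Green's function. Zuparic and Hoek \cite{ZH} extended the formula to time dependent coefficients and made it explicit for every order, using the hypergeometric kernels of G\'orska \textit{et al.} \cite{Gorska}.

Beyond the Burgers equation these kernels change sign. The denominator of the formula may therefore vanish, and the formula alone does not say whether the Cauchy problem has a global solution.

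\subsection{Positivity and blow-up}

General results for higher-order dispersive equations, such as those of Kenig, Ponce and Vega \cite{KPV} and Pilod \cite{Pilod}, give solutions locally in time. For polyharmonic heat equations, loss of positivity is surveyed by Barbatis and Gazzola \cite{BG}. Daners, Gl\"uck and Mui \cite{DGM} prove eventual positivity on compact sets. Grunau, Miyake and Okabe \cite{GMO} address the problem of finding data whose biharmonic evolution is positive everywhere, and show that certain slowly decaying powers have this property.

The closest precedent for our results is due to Pol\'a\v{c}ik and \v{S}ver\'ak \cite{PS}. They found the sharp $L^1$ threshold for global existence in the \textit{complex} Burgers equation, by means of the maximum principle. That principle is unavailable here, and we know of no earlier sharp criterion for the higher members of the hierarchy.

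\subsection{Focus of this work: exact criteria for global solutions}

Put $p=N+1$ and $\epsilon=(-1)^{\lfloor (N+3)/2\rfloor}$. We consider the system of \cite{ZH},
\begin{equation}
\boxed{\partial_tU=\epsilon\beta(t)\,\partial_z\Big(\frac{1}{\alpha(t)}\partial_z-\frac U2\Big)^NU-\frac{\alpha'(t)}{\alpha(t)}U,\qquad U(z,0)=\psi(z).}
\label{BH}
\end{equation}
The coefficients $\alpha,\beta$ are positive and $C^1$. For each order considered we assume that $\tau(t)=\int_0^t\beta/\alpha^N$ tends to infinity with $t$. A \textit{datum} $\psi$ is a real smooth function, bounded together with each of its derivatives. A \textit{solution} is a real function for which $\partial_tU$ and $\partial_z^jU$, $0\le j\le p$, are continuous; nothing is assumed as $|z|\to\infty$. We call $\psi$ \textit{global} if it has a solution for all $t\ge0$. Its \textit{masses} are the scale invariant quantities
\[
P=\frac{\alpha(0)}2\int_\R\max(-\psi,0)\,dz,\qquad Q=\frac{\alpha(0)}2\int_\R\max(\psi,0)\,dz .
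\]

Let $\sigma(\omega)=\omega^p$ for odd $N$ and $\sigma(\omega)=i\omega^p$ for even $N$. The Green's function of \cite{Gorska,ZH} is $\tau^{-1/p}g(\tau^{-1/p}(z-\xi))$, and we shall work with the primitive of its profile:
\[
g(x)=\frac1{2\pi}\int_\R e^{i\omega x-\sigma(\omega)}d\omega,\qquad F(x)=F_N(x)=\int_{-\infty}^xg .
\]
For finite masses set $r=e^P-1$, $q=1-e^{-Q}$ and
\begin{gather}
H(x,y)=1+rF(x)-qF(y)-rqF(\min\{x,y\}),\label{H}\\
\Theta_N=\inf_{x,y\in\R}H(x,y),\qquad \Theta_N^0=\inf_{x\in\R}H(x,x)=\inf_{x\in\R}\big[1+(e^{P-Q}-1)F(x)\big].\nonumber
\end{gather}

\begin{theorem}\label{T1}
Let $N\ge1$ and $0\le P,Q<\infty$. A datum with masses $(P,Q)$ has a unique maximal solution. If it is not global, then $\sup_z|U|\to\infty$ in finite time. Moreover:

\noindent(a) Every datum with masses $(P,Q)$ is global if and only if $\Theta_N\ge0$. If $\Theta_N>0$, then
\begin{equation}
|U(z,t)|\le\frac{2e^P(P+Q)\sup|g|}{\Theta_N\,\alpha(t)\,\tau(t)^{1/p}}.
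\label{decay}
\end{equation}
If $\Theta_N<0$, there are compactly supported data with these masses which blow up before any prescribed positive time.

\noindent(b) At least one datum with masses $(P,Q)$ is global if and only if $\Theta_N^0\ge0$.
\end{theorem}

To give the first criterion in closed form, let $x_c$ be the first positive point at which $g$ changes sign. Define the overshoot and undershoot
\[
\delta=F(x_c)-1,\qquad \gamma=1-\inf_{x\ge x_c}F(x),
\]
and consider the inequalities
\begin{align}
(1+\delta)e^{-Q}+\gamma e^{-P}&\ge\delta+\gamma,\label{I}\\
(1+\delta)e^{-P}+\gamma e^{-Q}&\ge\delta+\gamma,\label{II}\\
e^P+e^Q&\le2+1/\delta.\label{III}
\end{align}

\begin{theorem}\label{T2}
(a) For $N=2$, every datum with finite masses $(P,Q)$ is global if and only if Eq.(\ref{I}) holds. Furthermore, every datum with
\[
Q\le Q_*=\log\frac{1+\delta}{\delta+\gamma}
\]
is global, even if $P=\infty$, and $Q_*$ cannot be increased.

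\noindent(b) For odd $N\ge3$, every datum with finite masses $(P,Q)$ is global if and only if Eqs.(\ref{I})--(\ref{III}) all hold.

\noindent(c) In both cases every datum with $\|\psi\|_{L^1}\le\frac{2}{\alpha(0)}\log(1+1/\delta)$ is global, and this constant cannot be increased.
\end{theorem}

Finally, let $F_\infty(x)=\frac12+\frac1\pi\Si(x)$, where $\Si$ is the sine integral, and define $\Theta_\infty$ from $F_\infty$ as above. The corresponding constants are
\[
\delta_\infty=\frac{\Si(\pi)}\pi-\frac12\approx0.0895,\qquad \gamma_\infty=\frac12-\frac{\Si(2\pi)}\pi\approx0.0486 .
\]

\begin{theorem}\label{T3}
Let $P,Q$ be finite.

\noindent(a) A datum which is global for one odd order is global for all lower odd orders.

\noindent(b) For all $N$, $|\Theta_N-\Theta_\infty|\le Ce^P/N$, with an absolute constant $C$.

\noindent(c) Every datum with masses $(P,Q)$ is global for all odd $N$ if and only if Eqs.(\ref{I})--(\ref{III}) hold with $\delta_\infty,\gamma_\infty$. If they hold strictly, the same data are also global for all sufficiently large even $N$.
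\end{theorem}

\subsection{A remark on solution techniques}

Estimating the Green's function in absolute value does not give these results; for even $N$ it is not even integrable. Instead we factor the Cole--Hopf potential into an increasing and a decreasing function. The linear solution is bilinear in the two factors, so the extremal data have just two steps. The closed forms then require the location of the extrema of $F$, which we obtain from Sturm comparison and Laguerre's rule of signs. All decimal bounds follow from the displayed inequalities and tabulated values of $\Gamma$, $\Si$ and $\Ai$ \cite{AS}.

\subsection{Outline of paper}

Section \ref{S2} shows that the Cauchy problem is equivalent to positivity of one linear solution. Section \ref{S3} proves Theorem \ref{T1}, and Section \ref{S4} proves Theorems \ref{T2} and \ref{T3}. Section \ref{S5} gives examples and Section \ref{S6} lists what remains open. The uniqueness argument is in \ref{App}.

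\section{Linearising transformation}\label{S2}

\subsection{Higher-order heat-type equations}

With $u=-\alpha U/2$ and time variable $\tau$, Eq.(\ref{BH}) becomes
\begin{equation}
\partial_\tau u=\epsilon\,\partial_z(\partial_z+u)^Nu,\qquad u_0=-\tfrac12\alpha(0)\psi .
\label{u}
\end{equation}
If $u=\phi_z/\phi$, then $\partial_z+u=\phi^{-1}\partial_z\phi$ as operators, so $(\partial_z+u)^Nu=\phi^{-1}\partial_z^p\phi$. Hence every positive smooth solution of
\begin{equation}
\partial_\tau\phi=\epsilon\,\partial_z^p\phi,\qquad \phi(z,0)=\phi_0(z)=\exp\int^zu_0
\label{lin}
\end{equation}
solves Eq.(\ref{u}). The total rise of $\log\phi_0$ is $P$ and its total fall is $Q$. Note that $\epsilon(i\omega)^p=-\sigma(\omega)$. We write $s=\tau^{1/p}$ throughout.

\subsection{The integrated Green's function}

\begin{lemma}\label{L1}
The functions $g$ and $F$ are entire, bounded on $\R$, and $O(e^{Bx})$ on $\R$ for every $B>0$. Also $F(+\infty)=1$ and $\sup_\R|F_N-F_\infty|\le C/N$.
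\end{lemma}

\begin{proof}
On the line $\omega=\xi-iB$ we have $\operatorname{Re}\sigma\ge c|\xi|^N-C_B$. Moving the contour to this line gives analyticity, the exponential bounds, and
\begin{equation}
F(x)=\frac1{2\pi i}\int_{\operatorname{Im}\omega=-B}e^{i\omega x-\sigma(\omega)}\frac{d\omega}\omega .
\label{Fc}
\end{equation}
Returning to the real axis,
\begin{equation}
F(x)=\frac12+\frac1\pi\begin{cases}\int_0^\infty e^{-\omega^p}\sin(\omega x)\,d\omega/\omega,&N\text{ odd},\\ \int_0^\infty\sin(\omega x-\omega^p)\,d\omega/\omega,&N\text{ even}.\end{cases}
\label{Fr}
\end{equation}
The part of either integral over $[0,1]$ differs from $\Si(x)$ by at most $\int_0^1\omega^{p-1}d\omega=1/p$. For $R\ge1$, the part over $[R,\infty)$ is $O(p^{-1}R^{-p/2})$, uniformly in $x$. This is immediate for odd $N$. For even $N$ it follows from van der Corput's lemma \cite[Ch.~VIII]{Stein}, because the second derivative of the phase has modulus at least $p(p-1)R^{p-2}$.

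Taking $R=1$ gives the bound on $F_N-F_\infty$, and the same lemma bounds $g$. As $x\to+\infty$, the part over $[0,R]$ tends to $\pi/2$ by the Riemann--Lebesgue lemma. Letting $R\to\infty$ gives $F(+\infty)=1$.
\end{proof}

The appearance of the Wilbraham--Gibbs constant as the high-order limit of dispersive step responses is due to Biondini and Trogdon \cite{BT}.

\subsection{General solution to the Cauchy problem}

Suppose that $Q<\infty$, and factor
\begin{equation}
\phi_0=ID,\qquad I=\exp\int^z\max(u_0,0),\qquad D=\exp\Big(-\int_{-\infty}^z\max(-u_0,0)\Big).
\label{ID}
\end{equation}
Then $\phi_0(-\infty)$ exists and $\phi_0'$ is integrable near $-\infty$. If $P<\infty$ we normalise $I(-\infty)=1$.

\begin{lemma}\label{L2}
If $Q<\infty$, then Eq.(\ref{lin}) has a solution $\phi$ which is smooth on $\R\times[0,\infty)$ and satisfies $|\partial_z^k\phi|\le C_{k,T}\,\phi_0(z)$ for $\tau\le T$. For $\tau>0$,
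\begin{equation}
\phi(z,\tau)=\phi_0(-\infty)+\int_\R F\Big(\frac{z-a}s\Big)\phi_0'(a)\,da .
\label{rep}
\end{equation}
\end{lemma}

\begin{proof}
Let $S_\tau$ be the Fourier multiplier $e^{-\tau\sigma(\omega)}$. For $v\in C_c^\infty(-1,1)$, $\tau\le T$ and $B>0$,
\[
|\partial_z^kS_\tau v(z)|\le C\|v\|_{C^{k+2p}}\min\{e^{Bz},(1+z^2)^{-1}\}.
\]
The first bound comes from the contour shift in Lemma \ref{L1}, and the second from two integrations by parts in $\omega$.

Take a partition of unity $\chi_j=\chi(\cdot-j)$ with $\chi\in C_c^\infty(-1,1)$, and put $\phi=\sum_jS_\tau(\chi_j\phi_0)$. We have $\|\chi_j\phi_0\|_{C^k}\le C_k\phi_0(j)$. With $M=\sup|u_0|$,
\[
\phi_0(j)\le e^Q\phi_0(z)\quad(j\le z),\qquad \phi_0(j)\le e^{M(j-z)}\phi_0(z)\quad(j\ge z).
\]
Choosing $B>M$, the series and all its derivatives converge locally uniformly, with the stated bounds.

For $\kappa_n=\sum_{|j|\le n}\chi_j$, integration by parts gives $S_\tau(\kappa_n\phi_0)=\int F((z-a)/s)(\kappa_n\phi_0)'\,da$. By Lemma \ref{L1}, the part of $\kappa_n'$ near $a=-n$ contributes $\phi_0(-\infty)$ in the limit, and the part near $a=n$ contributes zero. The remaining term converges to the integral in Eq.(\ref{rep}).
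\end{proof}

Eq.(\ref{rep}) is the Green's function integral of \cite{ZH} in an absolutely convergent form.

\begin{proposition}\label{P1}
Let $Q<\infty$. Then Eq.(\ref{BH}) has a solution on $\R\times[0,t_0]$ if and only if $\phi>0$ on $\R\times[0,\tau(t_0)]$. In that case the only solution is $U=-2\phi_z/(\alpha\phi)$.
\end{proposition}

Sufficiency was noted above. Necessity and uniqueness are proved in \ref{App}.

If both masses are finite, dominated convergence in Eq.(\ref{rep}) shows that $\phi\to\phi_0(\pm\infty)>0$ as $z\to\pm\infty$, uniformly for bounded $\tau$. So either $\phi$ is always positive, or it has a first zero $(z_*,\tau_*)$ with $\tau_*>0$. In the second case, for large fixed $z_1$,
\[
\int_{z_*}^{z_1}u\,dz=\log\frac{\phi(z_1,\tau)}{\phi(z_*,\tau)}\to\infty\qquad\text{as }\tau\uparrow\tau_* .
\]
This proves the opening assertions of Theorem \ref{T1}.

\section{Global solutions I - arbitrary order}\label{S3}

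\subsection{Decomposition into two-step profiles}

Let $P,Q$ be finite. Define probability measures $d\mu=I'(a)\,da/r$ and $d\nu=-D'(b)\,db/q$. If $r$ or $q$ vanishes, take any smooth probability density for the corresponding measure. By Eq.(\ref{ID}),
\[
\phi_0(z)=\iint(1+r\mathbf 1_{z>a})(1-q\mathbf 1_{z>b})\,d\mu(a)\,d\nu(b).
\]
The integrand equals $1+r\mathbf 1_{z>a}-q\mathbf 1_{z>b}-rq\mathbf 1_{z>\max\{a,b\}}$. Hence Eq.(\ref{rep}) becomes
\begin{equation}
\boxed{\phi(z,\tau)=\iint H\Big(\frac{z-a}s,\frac{z-b}s\Big)\,d\mu(a)\,d\nu(b).}
\label{mix}
\end{equation}
The function $H$ depends only on the masses. The shape of the datum enters only through $\mu$ and $\nu$.

\subsection{Proof of Theorem \ref{T1}(a)}

Suppose that $\Theta_N\ge0$. On each of the half-planes $x<y$ and $x>y$, $H$ is real analytic and tends to $1$ as $x,y\to-\infty$. Its zero set therefore has Lebesgue measure zero. Since $\mu\otimes\nu$ has a density, Eq.(\ref{mix}) gives $\phi>0$, and the datum is global.

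We also have $\phi\ge\Theta_N$. By Eq.(\ref{rep}), $|\phi_z|\le s^{-1}\sup|g|\int|\phi_0'|$, and $\int|\phi_0'|\le e^P(P+Q)$. This gives Eq.(\ref{decay}).

Suppose that $\Theta_N<0$. By continuity there are $x\ne y$ with $H(x,y)<0$. Let $\rho_\eta\ge0$ be a mollifier supported in $(-\eta,\eta)$, and put
\[
u_0(z)=P\rho_\eta(z+x)-Q\rho_\eta(z+y).
\]
For small $\eta$ the supports are disjoint, so the masses are exactly $(P,Q)$. As $\eta\to0$, Eq.(\ref{mix}) gives $\phi(0,1)\to H(x,y)<0$. Thus for small $\eta$ the solution blows up before $\tau=1$. Replacing $u_0(z)$ by $Lu_0(Lz)$ preserves the masses and divides the blow-up value of $\tau$ by $L^p$. \qed

\subsection{Proof of Theorem \ref{T1}(b)}

Write $h(x)=H(x,x)$. By Eq.(\ref{mix}), $\phi(xs,s^p)\to h(x)$ as $s\to\infty$. So no datum is global if $\Theta_N^0<0$. A similar large time argument appears in \cite{PS}.

Now let $h\ge0$ and $m=\min\{P,Q\}$. Choose $u_1\in C_c^\infty(1,2)$ of one sign with $\int u_1=P-Q$. Its linear solution is
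\[
\phi_1(z,\tau)=\int h\big((z-a)/s\big)\,d\mu_1(a),
\]
where $\mu_1$ is a probability measure on $(1,2)$ with bounded density. We shall supply the missing mass $m$ of each sign by a rapid oscillation.

The entire function $h$ has positive limits at $\pm\infty$, so its set $Z$ of real zeros is finite. Thus $h(x)\ge c\min\{1,\dist(x,Z)\}^n$ for some integer $n\ge0$ and $c>0$. The set of $a$ with $\dist((z-a)/s,Z)<\eta\min\{1,1/s\}$ has length at most $2\eta|Z|$. For small $\eta$ its $\mu_1$-measure is at most $1/2$. Consequently, for some $K$ and a smaller $c>0$,
\begin{equation}
\phi_1\ge c\min\{1,s^{-n}\}\ \text{ everywhere},\qquad \phi_1\ge c\ \text{ if }s\ge1,\ |z|\ge Ks .
\label{low}
\end{equation}

Fix a nonzero real $\rho\in C_c^\infty(-1,1)$ and $B_0>\pi m/\int|\rho|$. For $0\le B\le B_0$ and $k\ge1$ put
\[
w=Bk^{-n-1}\partial_z^n(\rho(z)\sin kz).
\]
Then $|S_\tau w|\le\|\widehat w\|_{L^1}\le C/k$ everywhere. For $s\ge1$ and $|z|\le Ks$, moving the derivatives onto the kernel gives
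\[
|S_\tau w|=\frac{B}{(ks)^{n+1}}\Big|\int g^{(n)}\Big(\frac{z-a}s\Big)\rho(a)\sin ka\,da\Big|\le\frac{C}{ks^n}.
\]
By Eq.(\ref{low}), $\phi_1+S_\tau w>0$ everywhere when $k$ is large, uniformly in $B$.

The datum with potential $\phi_1(\cdot,0)+w$ is therefore global. Since $\phi_1(\cdot,0)=1$ on $(-1,1)$, its masses are $(P-m+V/2,\,Q-m+V/2)$, where $V$ is the total variation of $\log(1+w)$. Now $V$ is continuous in $B$ and vanishes at $B=0$. At $B=B_0$ it tends to $(2B_0/\pi)\int|\rho|>2m$ as $k\to\infty$. So for large $k$ some $B$ gives $V=2m$. \qed

\section{Global solutions II - closed forms}\label{S4}

\subsection{The case $N=2$ - Airy functions}

Here $g(x)=3^{-1/3}\Ai(-3^{-1/3}x)$. Let $a_1>a_2$ be the first two zeros of $\Ai$, and let $\Hi(x)=\pi^{-1}\int_0^\infty e^{xv-v^3/3}dv$ be Scorer's function.

\begin{lemma}\label{L3}
For $N=2$, $F$ is positive, increases on $(-\infty,x_c]$, and has its global maximum at $x_c$. Moreover
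\[
\delta=\pi|\Ai'(a_1)|\Hi(a_1),\qquad\gamma=\pi|\Ai'(a_2)|\Hi(a_2),
\]
and $0.190<\gamma<0.197$, $\;0.252<\delta<0.300$.
\end{lemma}

\begin{proof}
We use the classical comparison of neighbouring arches \cite{Makai}. We have $g''+xg/3=0$. At a zero $x_0$ of $g$, put $y_\pm(v)=|g(x_0\pm v)|$ for $v\ge0$. These functions have the same initial value and slope. While both are positive,
\[
(y_+'y_--y_+y_-')'=-\tfrac23v\,y_+y_-<0 .
\]
Hence $y_+<y_-$, and $y_+$ reaches zero first. The areas of the arches of $g$ thus decrease, starting from the positive arch over $(-\infty,x_c)$.

The values of $F$ at the zeros of $g$ are the partial sums of the resulting alternating series. So $F$ is positive, is largest at the first zero, and on $[x_c,\infty)$ is smallest at the second.

Since $\Hi''-x\Hi=1/\pi$, we have $\int_{-\infty}^x\Ai=\pi(\Ai\Hi'-\Ai'\Hi)$. Evaluating at $a_1$ and $a_2$ gives the two formulae. For the bounds, $1-v^3/3\le e^{-v^3/3}\le1$ yields $x^{-1}-2x^{-4}\le\pi\Hi(-x)\le x^{-1}$ for $x>0$. Now insert $a_1\approx-2.3381$, $a_2\approx-4.0879$, $\Ai'(a_1)\approx0.7012$ and $\Ai'(a_2)\approx-0.8031$.
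\end{proof}

\subsection{Odd orders - the sine integral}

Let $N\ge3$ be odd, and let $\lambda$ be a positive random variable with $\Pr(\lambda>\omega)=e^{-\omega^p}$. Its moments are $m_k=\Gamma(1+k/p)$. By Eq.(\ref{Fr}),
\begin{equation}
F_N(x)=\mathbb E\,F_\infty(\lambda x),\qquad g(x)=\frac{\mathbb E\sin\lambda x}{\pi x}.
\label{wei}
\end{equation}

Different odd orders are related by Bochner subordination. Let $N<\tilde N$ be odd and $\tilde p=\tilde N+1$. The function $\exp(-v^{p/\tilde p})$ is completely monotone. By Bernstein's theorem \cite[Ch.~XIII]{Feller} it is the Laplace transform of a probability measure $\varpi$ on $(0,\infty)$. Taking $v=\omega^{\tilde p}$ gives
\begin{equation}
F_N(x)=\int_0^\infty F_{\tilde N}(\theta^{-1/\tilde p}x)\,d\varpi(\theta).
\label{sub}
\end{equation}

\begin{lemma}\label{L4}
For odd $N\ge3$, and for $N=\infty$, we have $F(-x)=1-F(x)$. The function $F$ increases on $[-x_c,x_c]$ and has its global maximum at $x_c$. Moreover $0\le\gamma\le\gamma_\infty<0.051<\delta\le\delta_\infty$.
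\end{lemma}

\begin{proof}
The maxima of $\Si$ at $\pi,3\pi,\dots$ decrease, and its minima at $2\pi,4\pi,\dots$ increase. This settles $N=\infty$. Let $N$ be finite. The symmetry is clear from Eq.(\ref{wei}).

\textit{Step 1: counting level crossings.} For $x>0$ and any real $\ell$, Eq.(\ref{wei}) reads
\[
F(x)-\ell=x^{-p}\int_0^\infty\big(F_\infty(v^{1/p})-\ell\big)e^{-vx^{-p}}dv .
\]
Laguerre's rule states that a Laplace integral has, in its interval of convergence, at most as many zeros as its integrand has changes of sign \cite[Part V, Problem 80]{PSz}. Hence, on $(0,\infty)$, the function $F-\ell$ has

\noindent(i) at most two zeros if $\ell>F_\infty(3\pi)\approx1.0331$;

\noindent(ii) at most one zero if $\frac12<\ell<F_\infty(2\pi)=1-\gamma_\infty$.

\textit{Step 2: the first maximum exceeds $F_\infty(3\pi)$.} For $v\ge0$ we have $\sin v\ge v(\pi-v)/\pi$. By Eq.(\ref{wei}), $g>0$ on $(0,x_*)$, where $x_*=\pi m_1/m_2$. By the Cauchy--Schwarz inequality, for $v>0$,
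\[
|\Si''(v)|^2=\Big|\int_0^1\theta\sin v\theta\,d\theta\Big|^2\le\frac13\Big(\frac12-\frac{\sin2v}{4v}\Big)\le\frac13\Big(\frac12+\frac1{2\pi}\Big)<0.47^2 .
\]
Since $\Si'(\pi)=0$, it follows that $\Si(v)\ge\Si(\pi)-0.235(v-\pi)^2$.

Next, $\mathbb E(\lambda x_*-\pi)^2=\pi^2(1-m_1^2/m_2)$. The ratio $m_1^2/m_2$ increases with $p$, because $\Gamma'/\Gamma$ is increasing. At $p=4$ it equals $\Gamma(5/4)^2/\Gamma(3/2)>0.927$. Therefore
\[
F(x_*)\ge1+\delta_\infty-0.235\,\pi\cdot0.073>1.035>F_\infty(3\pi).
\]
As $F(+\infty)=1$, the point $x_c$ exists. It satisfies $x_c\ge x_*$, so $F(x_c)>F_\infty(3\pi)$.

\textit{Step 3: later extrema.} The function $F$ decreases just after $x_c$. Suppose that it later returned to the value $F(x_c)$. Since $F(0)=\frac12$ and $F(+\infty)=1$, it would cross a level slightly below $F(x_c)$ at least four times, contradicting (i). So $x_c$ is the global maximiser. Likewise, if $F$ fell below $1-\gamma_\infty$ after $x_c$, it would cross a level slightly below $1-\gamma_\infty$ at least three times, contradicting (ii). Thus $0\le\gamma\le\gamma_\infty$.

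\textit{Step 4: bounds on $\delta$.} By Eqs.(\ref{wei}) and (\ref{sub}), $\max F_3\le\max F_N\le\max F_\infty$. On $[0,\infty)$ the sine is bounded below by its Taylor polynomial of degree $11$. Hence Eq.(\ref{Fr}) gives
\[
\pi\Big(F_3\Big(\frac72\Big)-\frac12\Big)\ge\sum_{k=0}^5\frac{(-1)^k(7/2)^{2k+1}}{4\,(2k+1)!}\,\Gamma\Big(\frac{2k+1}4\Big).
\]
To four decimals the terms are $3.1724$, $-2.1892$, $0.9918$, $-0.2933$, $0.0615$, $-0.0097$. Their sum exceeds $1.733$, so $\delta>0.051$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} for finite masses}

By Eq.(\ref{H}),
\[
H(x,y)=\begin{cases}1+re^{-Q}F(x)-qF(y),&x\le y,\\ 1+rF(x)-qe^PF(y),&y\le x.\end{cases}
\]
In each case $H$ is nondecreasing in $F(x)$ and nonincreasing in $F(y)$.

Let $N\ge3$ be odd, or $N=\infty$. Lemma \ref{L4} gives $-\delta\le F\le1+\delta$, with $F\ge1-\gamma$ on $[x_c,\infty)$ and $F\le\gamma$ on $(-\infty,-x_c]$. Four regions cover the plane.

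\begin{itemize}
\item On $x\le y$, the minimum is at $(-x_c,x_c)$ and equals $e^{-Q}[1+2\delta-\delta e^P-\delta e^Q]$.
\item On $y\le x$ with $x\ge x_c$, take $y=x_c$ and $F(x)\to1-\gamma$. The infimum is $e^P[(1+\delta)e^{-Q}+\gamma e^{-P}-\delta-\gamma]$.
\item On $y\le x$ with $y\le-x_c$, take $x=-x_c$ and $F(y)\to\gamma$. The infimum is $e^P[(1+\delta)e^{-P}+\gamma e^{-Q}-\delta-\gamma]$.
\item On $-x_c\le y\le x\le x_c$, we have $F(y)\le F(x)$. So $H(x,y)\ge H(x,x)$, which is covered by the first region.
\end{itemize}
Thus $\Theta_N$ is the least of the three values listed. With Theorem \ref{T1}(a), this proves (b).

For $N=2$ use Lemma \ref{L3}. On $x\le y$ the infimum is $1-q(1+\delta)=(1+\delta)e^{-Q}-\delta$, which is nonnegative whenever Eq.(\ref{I}) holds. On $y\le x\le x_c$ we again have $H(x,y)\ge H(x,x)$. The remaining region is the second one above. So $\Theta_2\ge0$ is equivalent to Eq.(\ref{I}). That inequality holds for all finite $P$ exactly when $Q\le Q_*$.

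For (c), suppose that $e^{P+Q}\le1+1/\delta$. Then $(1+\delta)e^{-Q}\ge\delta e^P$. Since $\gamma\le\delta$, we also have $\delta e^P+\gamma e^{-P}\ge\delta+\gamma$. This gives Eq.(\ref{I}), and Eq.(\ref{II}) follows by symmetry. Eq.(\ref{III}) follows from $e^P+e^Q\le1+e^{P+Q}$. Conversely, Eq.(\ref{I}) fails for $P=0$ and $Q>\log(1+1/\delta)$. \qed

\subsection{Infinite mass for $N=2$}

Let $P=\infty$ and $Q\le Q_*$, so that $q(1+\delta)\le1-\gamma$. Write $I(z)=I(-\infty)+\int_{-\infty}^zI'$, and put $x=(z-a)/s$, $y=(z-b)/s$. The argument for Eq.(\ref{mix}) now gives
\[
\phi=I(-\infty)\int\big[1-qF(y)\big]d\nu(b)+\iint\big[F(x)-qF(\min\{x,y\})\big]I'(a)\,da\,d\nu(b).
\]
Fubini's theorem applies, because $I'$ is integrable at $-\infty$ and grows at most exponentially at $+\infty$, while $F(x)=O(e^{Bx})$ for every $B>0$.

The first bracket is at least $\gamma$. By Lemma \ref{L3}, the second is at least $(1-q)F(x)>0$ for $x\le x_c$, and at least $1-\gamma-q(1+\delta)\ge0$ for $x\ge x_c$. It is analytic and not identically zero on each side of the line $x=y$, so it is positive almost everywhere. Hence $\phi>0$, and Proposition \ref{P1} completes the proof of Theorem \ref{T2}. \qed

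If $Q<Q_*$, the second bracket is bounded below by a positive constant for $x\ge0$. Then $\phi\ge cI\ge c\phi_0$. By Lemma \ref{L2}, $U$ and all its $z$-derivatives are bounded on bounded time intervals.

No analogue of this large data result holds for $N\ge3$. Letting $y\to-\infty$ in Eq.(\ref{H}) shows that $\Theta_N<0$ for large $P$ whenever $F$ takes a negative value. For odd $N$ it does so by Lemma \ref{L4}.

For even $N\ge4$, Eq.(\ref{Fc}) gives $L(\zeta):=\int e^{-\zeta x}F\,dx=e^{\epsilon\zeta^p}/\zeta$ for $\operatorname{Re}\zeta>0$. If $F\ge0$, then $|L(\zeta)|\le L(\operatorname{Re}\zeta)$. Choose $0<\vartheta\le2\pi/p<\pi/2$ with $\epsilon e^{ip\vartheta}=1$, and put $\zeta=Re^{i\vartheta}$. We would get $e^{R^p}\le e^{R^p\cos^p\vartheta}/\cos\vartheta$, which is false for large $R$.

\subsection{Dependence on the order: proof of Theorem \ref{T3}}

By Eqs.(\ref{rep}) and (\ref{sub}), the linear solutions of odd orders $N<\tilde N$ with the same datum satisfy
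\[
\phi_N(z,\tau)=\int_0^\infty\phi_{\tilde N}(z,\theta\tau^{\tilde p/p})\,d\varpi(\theta).
\]
So positivity of $\phi_{\tilde N}$ implies positivity of $\phi_N$, which is (a). Part (b) follows from Lemma \ref{L1} and $r+q+rq\le2e^P$.

Eq.(\ref{wei}) holds for $N=1$ as well. It gives $H_N(x,y)=\mathbb E\,H_\infty(\lambda x,\lambda y)$, so $\Theta_N\ge\Theta_\infty$ for all odd $N$. Together with (b), this shows that $\Theta_N\ge0$ for all odd $N$ exactly when $\Theta_\infty\ge0$. Also, $\Theta_\infty>0$ implies $\Theta_N>0$ for all large $N$. The evaluation of $\Theta_\infty$ above now gives (c). \qed

\section{Examples}\label{S5}

Take $\alpha(0)=1$ throughout.

\subsection{Data of zero mean}

If $P=Q$, then $\Theta_N^0=1$, so global solutions exist for every value of the mass. For odd $N\ge3$, since $\gamma\le\delta$, all such data are global exactly when $e^P\le1+1/(2\delta)$. For $N=2$ the condition is $e^P\le1+1/(\delta+\gamma)$. Above these thresholds global and blowing-up solutions both occur, so the net mass does not decide the question.

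The datum $\psi=4ze^{-z^2}/(1+e^{-z^2})$ plotted in \cite{ZH} has $P=Q=\log2$. Since $\delta<1/3$, it lies strictly below the threshold of Theorem \ref{T2}(c) for $N=2$ and for all odd $N\ge3$.

\subsection{A threshold for all odd orders, and large fronts}

Every datum with $\|\psi\|_{L^1}\le2\log(1+1/\delta_\infty)\approx4.999$ is global for all odd orders at once. By Theorem \ref{T3}(c), no larger constant has this property.

For $N=2$, Lemma \ref{L3} gives $0.96<Q_*<1.05$. Thus any nonpositive datum, such as the front $-k(1+\tanh z)$ with arbitrary $k>0$, remains global after adding any datum whose positive part has integral at most $1.92$.

\section{Conclusions and future work}\label{S6}

The Green's function formula of \cite{ZH} gives a global solution only for some data. For every order we have found the best necessary condition and the best sufficient condition that depend on the two masses alone. Whenever a solution exists for such data, it is the one given by the formula.

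For even $N\ge4$ the criterion $\Theta_N\ge0$ is exact, but we have not reduced it to finitely many explicit inequalities. That would require an analogue of Lemma \ref{L4} for the generalised Airy functions. We have not treated the forced Burgers equation of \cite{ZH}, whose kernel is positive and so does not produce this kind of blow-up.

\appendix
\section{Uniqueness without growth conditions}\label{App}

We complete the proof of Proposition \ref{P1}. For $N=1$ the result follows from Widder's theorem \cite{Widder}. Growth estimates for positive solutions of higher-order equations, and their use in proving uniqueness, are due to Kondrat'ev and Eidel'man \cite{KE70,KE74}. We give a short derivation of the estimate needed here.

Let $u$ solve Eq.(\ref{u}) on $\R\times[0,T]$, and put $J=\epsilon(\partial_z+u)^Nu$. Since $u_\tau=J_z$, the positive function
\[
\Phi(z,\tau)=\phi_0(0)\exp\Big(\int_0^zu(y,\tau)\,dy+\int_0^\tau J(0,\theta)\,d\theta\Big)
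\]
satisfies $\Phi_z=u\Phi$ and $\Phi_\tau=J\Phi$. It therefore solves Eq.(\ref{lin}). It remains to show that $\Phi=\phi$.

For $R\ge1$ set $v=R/T$, $\kappa=(1+v)^{1/N}$ and
\[
Y(\zeta)=\sum_{k\ge p}\frac{(\kappa\zeta)^k}{k!},\qquad\Delta=\{z\ge0,\ \tau\ge0,\ z+v\tau\le R\}.
\]
Multiply the equation for $\Phi$ by $Y(R-z-v\tau)$ and integrate by parts over $\Delta$. The slanted side contributes nothing, since $Y$ vanishes to order $p$ at zero. We obtain
\[
\iint_\Delta(\epsilon Y^{(p)}-vY')\Phi=-\int_0^RY(R-z)\phi_0\,dz+\epsilon\sum_{j=0}^N\int_0^TY^{(j)}(R-v\tau)\,\partial_z^{N-j}\Phi(0,\tau)\,d\tau .
\]
For $\zeta\ge0$ we have $Y^{(p)}=\kappa^pe^{\kappa\zeta}$ and $0\le Y^{(j)}\le\kappa^je^{\kappa\zeta}$. Thus $\epsilon Y^{(p)}-vY'$ has the sign of $\epsilon$, and its modulus is at least $\kappa^p-v\kappa=\kappa\ge1$.

Since $\Phi>0$ and $\phi_0\le Ce^{M|z|}$, it follows that $\iint_\Delta\Phi\le C\exp(CR^{p/N})$. For $T'<T$, the triangle contains $[0,(1-T'/T)R]\times[0,T']$. Reflection in $z$ can only change the sign of $\epsilon$, so the same argument applies for $z\le0$. Hence
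\[
\int_0^{T'}\int_{-R}^R\Phi\,dz\,d\tau\le C\exp(CR^{p/N}),\qquad R\ge1 .
\]

For $\rho\in C_c^\infty(\R)$ define $W=\int_0^\tau\rho*(\Phi-\phi)\,d\theta$, with convolution in $z$. This function solves $\partial_\tau W=\epsilon\partial_z^pW$ and vanishes at $\tau=0$. By the last estimate and Lemma \ref{L2},
\[
|W|\le C\exp(C|z|^{p/(p-1)})\quad\text{on }\R\times[0,T'] .
\]
The theorem of Gel'fand and Shilov \cite[Ch.~II]{GS} states that this bound, with any $C$, defines a uniqueness class for the Cauchy problem of a constant coefficient equation $\partial_\tau W=a\,\partial_z^pW$ with $p>1$. So $W=0$. As $\rho$ and $T'<T$ are arbitrary, $\Phi=\phi$ on $\R\times[0,T]$. In particular $\phi>0$ and $u=\phi_z/\phi$. \qed

\begin{thebibliography}{99}
\bibitem{Cole} J.D. Cole, Quart. Appl. Math. 9 (1951) 225--236.
\bibitem{Hopf} E. Hopf, Comm. Pure Appl. Math. 3 (1950) 201--230.
\bibitem{Olver} P.J. Olver, Evolution equations possessing infinitely many symmetries, J. Math. Phys. 18 (1977) 1212--1215.
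\bibitem{KS09} N.A. Kudryashov, D.I. Sinelshchikov, Exact solutions of equations for the Burgers hierarchy, arXiv:1201.0122.
\bibitem{KS14} N.A. Kudryashov, D.I. Sinelshchikov, The Cauchy problem for the equation of the Burgers hierarchy, Nonlinear Dyn. 76 (2014) 561--569.
\bibitem{ZH} M. Zuparic, K. Hoek, Green's functions and the Cauchy problem of the Burgers hierarchy and forced Burgers equation, arXiv:2104.12976.
\bibitem{Gorska} K. G\'orska, A. Horzela, K.A. Penson, G. Dattoli, The higher-order heat-type equations via signed L\'evy stable and generalized Airy functions, J. Phys. A 46 (2013) 425001.
\bibitem{KPV} C.E. Kenig, G. Ponce, L. Vega, Higher-order nonlinear dispersive equations, Proc. Amer. Math. Soc. 122 (1994) 157--166.
\bibitem{Pilod} D. Pilod, On the Cauchy problem for higher-order nonlinear dispersive equations, arXiv:0708.3676.
\bibitem{BG} G. Barbatis, F. Gazzola, Higher order linear parabolic equations, arXiv:1212.5099.
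\bibitem{DGM} D. Daners, J. Gl\"uck, J. Mui, Local uniform convergence and eventual positivity of solutions to biharmonic heat equations, arXiv:2111.02753.
\bibitem{GMO} H.-C. Grunau, N. Miyake, S. Okabe, Positivity of solutions to the Cauchy problem for linear and semilinear biharmonic heat equations, arXiv:2005.10975.
\bibitem{PS} P. Pol\'a\v{c}ik, V. \v{S}ver\'ak, Zeros of complex caloric functions and singularities of complex viscous Burgers equation, arXiv:math/0612506.
\bibitem{AS} M. Abramowitz, I.A. Stegun, Handbook of Mathematical Functions, Dover, 1965.
\bibitem{Stein} E.M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{BT} G. Biondini, T. Trogdon, Gibbs phenomenon for dispersive PDEs on the line, SIAM J. Appl. Math. 77 (2017) 813--837.
\bibitem{Makai} E. Makai, On a monotonic property of certain Sturm--Liouville functions, Acta Math. Acad. Sci. Hungar. 3 (1952) 165--172.
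\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, Wiley, 1971.
\bibitem{PSz} G. P\'olya, G. Szeg\H{o}, Problems and Theorems in Analysis II, Springer, 1976.
\bibitem{Widder} D.V. Widder, Positive temperatures on an infinite rod, Trans. Amer. Math. Soc. 55 (1944) 85--95.
\bibitem{KE70} V.A. Kondrat'ev, S.D. Eidel'man, Properties of solutions of linear evolutionary systems with elliptic space part, Math. USSR-Sb. 10 (1970) 369--397.
\bibitem{KE74} V.A. Kondrat'ev, S.D. Eidel'man, Positive solutions of linear partial differential equations, Tr. Mosk. Mat. Obs. 31 (1974) 85--146.
\bibitem{GS} I.M. Gel'fand, G.E. Shilov, Generalized Functions, Vol. 3, Academic Press, 1967.
\end{thebibliography}

\end{document}
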